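\documentclass[11pt]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{definition}[subsubsection]{Definition}
\theoremstyle{definition}
\newtheorem{construction}[subsubsection]{Construction}
\newtheorem{remark}[subsubsection]{Remark}

\newcommand{\calO}{\mathcal{O}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\fV}{\mathfrak{V}}
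\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\rmH}{\mathrm{H}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\rra}{\longrightarrow}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Nm}{Nm}

\begin{document}
\title{A uniform Lefschetz theorem for crystals on rigid analytic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a proper $p$-adic rigid space with projective reduction, possibly singular. We prove that the first \'etale homology of a Galois cover of $X$, including its $p$-torsion, is generated by a number of elements that is linear in the degree. The same bound holds for a large class of non-abelian quotients of the fundamental group of the cover. It comes from a Lefschetz theorem for crystals that is uniform over all Galois covers, however wildly they ramify along the special fiber.
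\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

A connected compact complex space $X$ has a finite triangulation, so its fundamental group has a finite number $r$ of generators. By Schreier's inequality, the fundamental group of a connected cover $Y\to X$ of degree $m$ is generated by $rm$ elements. Hence
\[
\dim \rmH^1(Y,\mathbb{L})\leq r\cdot m\cdot \rank \mathbb{L}
\]
for every local system $\mathbb{L}$ on $Y$, over every field. The same holds in the \'etale topology for proper algebraic varieties \cite[X.2.9]{SGA1}.

Now let $C$ be a complete algebraically closed extension of $\QQ_p$, and let $X$ be a connected proper rigid space over $C$. There is no triangulation, but three finiteness theorems are available.
\begin{enumerate}[(1)]
\item Scholze proved that the groups $\rmH^i_\et(X,\FF_p)$ are finite \cite{Sch13,Sch13b}. So the maximal pro-$p$ quotient of $\pi_1(X)$ is finitely generated.
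\item Guo constructed the infinitesimal cohomology of $X$ over $C$ and over $\mathrm{B}^+_{\mathrm{dR}}$, compared it with \'etale cohomology, and proved that the cohomology of a coherent crystal over $C$ is finite dimensional \cite{Guo21}.
\item Achinger--H\"ubner--Lara--Stix proved that the tame fundamental group of $X$ is finitely generated \cite{AHLS26}.
\end{enumerate}
For smooth $X$ the whole \'etale fundamental group $\pi_1(X)$ is expected to be finitely generated. This open problem is recorded in \cite{AHLS26}, whose authors learned it from Zavyalov. Its basic numerical prediction is that $\dim\rmH^1_\et(Y,\FF_p)$ grows at most linearly in the degree of $Y\to X$. Item (1) gives this for covers whose Galois group is a $p$-group. For a general Galois group the results above give no bound, because $Y\to X$ can be arbitrarily wildly ramified along the special fiber.

We prove this prediction for all Galois covers when $X$ has \emph{projective reduction}, which means that some formal model has projective special fiber. This condition was proposed by Li as the analogue of the K\"ahler condition \cite{Li20}. Such spaces need not contain any curve, and Petrov showed that they can violate Hodge symmetry \cite{Pet21}. So one can neither take hyperplane sections nor deform to an algebraic variety.

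\subsection{Main results}

A \emph{Galois cover} is a connected finite \'etale Galois cover. Generators of profinite groups are topological generators. For a profinite group $\Pi$ and $s\geq 0$, let $\Pi^{(s)}$ be its quotient by the intersection of the open normal subgroups whose index is not divisible by $p^{s+1}$. Thus $\Pi^{(0)}$ is the maximal prime-to-$p$ quotient, and $\Pi=\varprojlim_s\Pi^{(s)}$.

\begin{theorem}\label{main1}
Let $X$ be a connected proper rigid space over $C$. Assume that $X$ has projective reduction, or more generally that a proper rigid space with projective reduction surjects onto $X$. There are constants $c_s$, depending only on $X$ and $s$, such that the following hold for every Galois cover $Y\to X$, with group $G$.
\begin{enumerate}[label=\upshape{(\roman*)}]
\item \emph{Schreier's inequality:} The group $\pi_1(Y)^{(s)}$ is generated by at most $c_s|G|$ elements.
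\item \emph{Homology:} The group $\pi_1(Y)^{\mathrm{ab}}$ is generated by at most $c_1|G|$ elements. Equivalently,
\[
\dim \rmH^1_\et(Y,\FF_\ell)\leq c_1|G|\qquad\text{for every prime $\ell$, including $\ell=p$.}
\]
\item \emph{Infinitesimal cohomology:} The dimension of $\rmH^1_{\inf}(Y/C)$ and the rank of $\rmH^1_{\inf}(Y/\mathrm{B}^+_{\mathrm{dR}})$ are at most $c_1|G|$.
\end{enumerate}
\end{theorem}

Theorem \ref{main1} follows from a Lefschetz theorem on smooth spaces. There a \emph{crystal} means a coherent crystal on the infinitesimal site over $C$. It is the same as a vector bundle with an integrable connection, and its infinitesimal cohomology is its de Rham cohomology \cite[Sections 3 and 4]{Guo21}. Given a model, a crystal has \emph{depth at most $n$} if its radius of convergence at each generic point of the special fiber is at least $|p|^n$ (Definition \ref{depth}).

\begin{theorem}\label{main2}
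Let $X$ be smooth, proper and connected of dimension $d\geq1$. Let $\fX$ be a model with reduced projective special fiber, on which $\omega_X$ extends to a line bundle. For every $n\geq 0$ there is a constant $c(n)$ with the following property. Let $Y\to X$ be any Galois cover, with group $G$, and measure depth on the normalization of $\fX$ in $Y$.
\begin{enumerate}[label=\upshape{(\roman*)}]
\item \emph{Lefschetz theorem:} Let $\calS$ be a full subcategory of crystals on $Y$ with finitely many objects, all of depth at most $n$, and containing $\calO_Y$. There are a complete extension $K$ of $C$, a smooth projective geometrically connected curve $\Gamma$ over $K$ with
\[
2g(\Gamma)\leq c(n)|G|,
\]
and a $C$-linear functor $\Phi$ from $\calS$ to vector bundles with connection on $\Gamma$. The functor preserves ranks, exact sequences, tensor products and the trivial object, and induces isomorphisms
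\[
\rmH^0_{\inf}(Y,\calF)\otimes_CK\simeq \rmH^0_{\mathrm{dR}}(\Gamma,\Phi\calF),\qquad \calF\in\calS.
\]
\item \emph{Uniform finiteness:} Every crystal $\calF$ on $Y$ of depth at most $n$ satisfies
\[
\dim_C\rmH^1_{\inf}(Y,\calF)\leq c(n)\cdot|G|\cdot\rank\calF.
\]
\end{enumerate}
\end{theorem}

\begin{remark}[What is not proved]
We fall short of the finite generation of $\pi_1(X)$, even under projective reduction, because our constants $c_s$ grow with $s$. We also do not treat non-Galois covers or cohomology in higher degrees. The Galois hypothesis enters only through Proposition \ref{harnack}.
\end{remark}

\begin{remark}[The difficulty]
The main content of both theorems is that the constants do not depend on $Y$. The curve $\Gamma$ does not map to $Y$. It is glued from two affinoid curves that do, and whose maps agree modulo a power of $p$. A curve of this kind on $X$ cannot be pulled back to $Y$: the precision needed grows with the wild ramification of $Y\to X$, and higher precision costs a higher degree. So we construct the curve directly on $Y$, using sections that do not come from $X$.
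\end{remark}

\begin{remark}[Earlier ideas]
Those sections come from a Kodaira vanishing theorem for line bundles that exist only modulo $p^N$ (Theorem \ref{vanishing}), which rests on Zavyalov's almost coherence of nearby cycles \cite{Zav21}. It is modelled on Bhatt's vanishing theorem for projective schemes \cite{Bha20}. Getting adjoint sections from Frobenius and Castelnuovo--Mumford regularity follows Keeler and Schwede in characteristic $p$ \cite{Kee08,Schw14}, and \cite{BMP23} in mixed characteristic. Proposition \ref{harnack} is in the spirit of the equicontinuity of plurisubharmonic functions in \cite{BFJ16}. Lemma \ref{depth lem}.(ii) is a variant of the estimates of Dwork--Robba \cite{DR79}.
\end{remark}

\subsection{Summary of sections}

Section \ref{sec models} introduces polarizations and depth. In Section \ref{sec vanishing} we prove the vanishing theorem and construct a lattice in $\omega_Y$ with many sections modulo $p^N$. Section \ref{sec line} shows that a generic line detects horizontal sections. In Section \ref{sec harnack} we show that, for a Galois cover, the size of the lattice varies by a bounded amount between the components of the special fiber. Section \ref{sec curve} constructs the curve and proves the main theorems.

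\section{Polarizations and depth}\label{sec models}

In this section we fix the notation and define the two notions of precision that we will compare.

\subsection{Models and polarizations}

Let $\calO_C$ be the ring of integers of $C$ and $k$ its residue field. Valuations are normalized by $v(p)=1$, and $p^a$ denotes an element of valuation $a$. A \emph{model} $\fY$ of a rigid space $Y$ is an admissible formal $\calO_C$-scheme with generic fiber $Y$. We write $\fY_N=\fY\otimes\calO_C/p^N$, and $\DD^d$ for the closed unit polydisc.

A model is \emph{normal} if $\fY_k$ is reduced. In that case, for an affine open $\fU$ with generic fiber $U$, the ring $\calO(\fU)$ consists of the power-bounded functions on $U$. Each generic point $y$ of $\fU_k$ defines a valuation $v_y$, and these valuations form the Shilov boundary of $U$. The completed residue field $\calH(y)$ has value group $v(C^\times)$ and residue field $k(y)$. The normalization of a model in a finite reduced cover of its generic fiber is a normal model, finite over the given one \cite[\S6.4]{BGR84}. Admissible blowups and finite covers preserve the projectivity of the special fiber. So every smooth proper space with projective reduction has a model as in Theorem \ref{main2}.

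Until the end of Section \ref{sec line}, $Y$ is smooth, proper and connected of dimension $d\geq1$, and $\fY$ is a normal model.

\begin{definition}
A \emph{polarization of precision $N$} of $\fY$ is a finite morphism $\pi=(x_0:\cdots:x_d):\fY_N\to\PP^d_{\calO_C/p^N}$. Its \emph{charts} are the affine opens $\fU_i=\{x_i\neq0\}$ of $\fY$, with generic fibers $U_i$.
\end{definition}

If $\fY_k$ is projective, then each $\fY_N$ has an ample line bundle. Indeed, an ample line bundle on $\fY_k$ extends modulo $p^\varepsilon$ for some $\varepsilon>0$, and the successive obstructions to lifting it further are killed by powers of $p$. Any ample and globally generated line bundle on $\fY_N$ comes from a polarization, by taking $d+1$ general sections.

Lifting the functions $x_j/x_i$ to $\fU_i$ gives a finite morphism from $\fU_i$ to the $i$-th chart of the formal projective space. We call it a \emph{lift} of $\pi$. Its generic fiber $U_i\to\DD^d$ is finite, flat and generically \'etale. Lifts on different charts agree only modulo $p^N$.

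\subsection{The depth of a crystal}

Let $y$ be a generic point of $\fY_k$. It has a smooth affine neighborhood $\Spf R$ with irreducible special fiber and \'etale coordinates $t_1,\ldots,t_d$. The Taylor expansion
\[
\theta:R\rra R[[T_1,\ldots,T_d]],\qquad f\longmapsto\sum_\mu\frac{\partial^\mu f}{\mu!}T^\mu
\]
is a ring homomorphism. It extends to the valuation ring of $\calH(y)$. For a crystal $\calF$, the finite dimensional space $\calF\otimes\calH(y)$ has commuting operators $\nabla_1,\ldots,\nabla_d$.

\begin{definition}\label{depth}
A crystal $\calF$ has \emph{depth at most $n$} if, for all such $y$ and $t_1,\ldots,t_d$ and all $e\in\calF\otimes\calH(y)$, the series
$\theta(e)=\sum_\mu\nabla^\mu(e)T^\mu/\mu!$
converges on the open polydisc of radius $|p|^n$.
\end{definition}

\begin{lemma}\label{depth lem}
\begin{enumerate}[label=\upshape{(\roman*)}]
\item Crystals of depth at most $n$ are stable under direct summands and tensor products. If $\calF$ has depth at most $n$, so does every extension of $\calO_Y^h$ by $\calF$.
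\item Let $f:Z\to Y$ be a Galois cover whose degree is not divisible by $p^{s+1}$. Then $f_*\calO_Z$ has depth at most $2s$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The first assertion is clear. In an extension, let $e$ lift a horizontal section of $\calO_Y^h$. Then $\partial\theta(e)/\partial T_i=\theta(\nabla_ie)$ and $\nabla_ie$ lies in $\calF\otimes\calH(y)$. A power series converges on an open polydisc as soon as its partial derivatives do.

(ii) Let $E$ be a factor of $f_*\calO_Z\otimes\calH(y)$. It is a Galois extension of $\calH(y)$, and $\theta:E\to E[[T]]$ is a ring homomorphism. The inertia group is a $p$-group, because the value group is divisible. So $E$ is obtained by an unramified extension followed by at most $s$ Kummer extensions of degree $p$.

By Hensel's lemma, the Taylor series of integral elements of the unramified extension have integral coefficients. Suppose next that $\theta$ converges on the closed polydisc of radius $\rho$ for all elements of a subfield $E_0$, and let $u^p=e\in E_0^\times$. Since $\theta(e)$ is a unit on this polydisc, $\theta(e)=e(1+h)$ with $h(0)=0$ and $|h|_\rho<1$. On the polydisc of radius $|p|^2\rho$ we have $|h|<|p|^2\leq|p|^{p/(p-1)}$. So $\theta(u)=u(1+h)^{1/p}$ converges there, and we conclude by induction.
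\end{proof}

\section{Vanishing and global generation}\label{sec vanishing}

In this section we fix a polarization $\pi=(x_0:\cdots:x_d)$ of precision $N$ and put $A=\pi^*\calO(1)$. The line bundle $A$ need not lift to $Y$. The results contain no constant depending on the singularities of $\fY$.

\subsection{Kodaira vanishing modulo $p^N$}

We work on the pro-\'etale site of $Y$, with its projection $\nu$ to the Zariski site of $\fY$. ``Almost'' refers to the maximal ideal of $\calO_C$. We use the following known facts, for an affine open $\fU=\Spf R$ with generic fiber $U$.
\begin{enumerate}[(a)]
\item The sheaves $R^i\nu_*(\calO^+/p)$ are quasi-coherent and almost finitely generated, and almost zero for $i>d$ \cite[Theorem 1.4.4]{Zav21}.
\item The $R$-modules $\rmH^i(U,\widehat\calO^+)$ are almost finitely generated, and almost zero for $i>d$ \cite[Theorem 1.4.5]{Zav21}.
\item Over an $\calO_C$-algebra of finite type, submodules of almost finitely generated modules are almost finitely generated \cite[\S1.2]{Zav21}.
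\item After trivializing $\ZZ_p(1)$, there is a natural isomorphism $\rmH^d(U,\widehat\calO^+)[1/p]\simeq\omega_Y(U)$ \cite[Proposition 3.23]{Sch13b}.
\end{enumerate}
The reference \cite{Zav21} uses the $v$-site, which gives the same cohomology. By d\'evissage, (a) also holds for $\calO^+/p^N$.

Put $\calG(j)=\nu^{-1}A^{\otimes j}\otimes\calO^+/p^N$ and $\calK=\pi_*R\nu_*(\calO^+/p^N)$. By the projection formula,
\[
R\Gamma(Y,\calG(j))=R\Gamma(\PP^d,\calK(j)).
\]

\begin{lemma}\label{serre}
Let $\calH$ be a quasi-coherent and almost finitely generated sheaf on $\PP^d_{\calO_C/p}$, and let $\varepsilon>0$. For $j\gg0$ and all $a>0$, the group $\rmH^a(\calH(j))$ is killed by $p^\varepsilon$.
\end{lemma}

\begin{proof}
We use descending induction on $a$, the case $a>d$ being clear. Choose a map $\phi$ from a finite sum of line bundles $\calO(-m)$ to $\calH$ whose cokernel is killed by $p^{\varepsilon/2}$. For $j\gg0$ the group $\rmH^a((\operatorname{im}\phi)(j))$ injects into $\rmH^{a+1}((\ker\phi)(j))$. The latter is killed by $p^{\varepsilon/2}$ for $j\gg 0$, by (c) and induction.
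\end{proof}

\begin{theorem}\label{vanishing}
For $j\geq1$ and $i>d$, the group $\rmH^i(Y,\calG(j))$ is almost zero.
\end{theorem}

\begin{proof}
By d\'evissage we may assume $N=1$. For $a\in\ZZ[1/p]\cap[0,1]$ put $\calG_a=\calG(j)/p^a$.

Let $q$ be a power of $p$. As affinoid perfectoids form a basis, the $q$-th power map is an isomorphism $\calO^+/p^{1/q}\to\calO^+/p$. It induces an isomorphism of abelian sheaves
\[
\calG_{1/q}\simeq\calG(jq),
\]
which turns multiplication by $\xi\in\calO_C$ into multiplication by $\xi^q$. Consider the spectral sequence
\[
\rmH^r(\PP^d,\calH^{i-r}(\calK)(jq))\Longrightarrow\rmH^i(Y,\calG(jq)).
\]
By (a), its abutment is almost zero for $i>2d$. By (a) and Lemma \ref{serre}, it is killed by $p^{1/3}$ for $i>d$ and $q\gg0$. We obtain two conclusions:
\begin{itemize}
\item by d\'evissage, $\rmH^i(Y,\calG_a)$ is almost zero for all $a$ and all $i>2d$;
\item $\rmH^i(Y,\calG_{1/q})$ is killed by $p^{1/(3q)}$ for $i>d$ and $q\gg0$.
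\end{itemize}

Now let $i>d$, and assume by descending induction that $\rmH^{i+1}(Y,\calG_a)$ is almost zero for all $a$. Put $M=\rmH^i(Y,\calG_1)$. The exact sequences
\[
0\rra\calG_{1-a}\xrightarrow{\ p^a\ }\calG_1\rra\calG_a\rra0
\]
show that $M\to\rmH^i(Y,\calG_a)$ is almost surjective for every $a$. Applying this to $1-a$, we see that its kernel is almost equal to $p^aM$. Taking $a=1/q$ with $q\gg0$ gives
\[
p^{1/(2q)}M\subset p^{1/q}M.
\]
By iteration, $p^{1/(2q)}M\subset pM=0$. As $q$ is arbitrarily large, $M$ is almost zero. Hence so are all the $\rmH^i(Y,\calG_a)$.
\end{proof}

\subsection{A lattice in the canonical bundle}

A \emph{lattice} is a coherent $\calO_\fY$-submodule $\Lambda$ of $\omega_Y$ with $\Lambda[1/p]=\omega_Y$.

\begin{theorem}\label{lattice}
To every polarization $\pi$ of $\fY$ of precision $N\geq2$ one can attach a lattice $\Lambda_\pi$ with the following properties.
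\begin{enumerate}[label=\upshape{(\roman*)}]
\item The $\calO_\fY$-module $\calE=(\Lambda_\pi/p^{N-1}\Lambda_\pi)\otimes A^{\otimes(d+1)}$ is generated by global sections $s_1,\ldots,s_r$ whose $\calO_{\PP^d}$-span contains $p\cdot\pi_*\calE$.
\item If $\pi'$ is another polarization, of any precision at least $2$, and $\gamma$ is an $\calO_C$-automorphism of $\fY$, then $p\Lambda_{\pi'}\subset\gamma^*\Lambda_\pi$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1.} Let $m\geq d+2$. The Koszul complex of $x_0,\ldots,x_d$ resolves $\calG(m)$ by sums of copies of $\calG(m-1),\ldots,\calG(m-d-1)$. By Theorem \ref{vanishing}, the map
\[
(x_0,\ldots,x_d):\rmH^d(Y,\calG(m-1))^{d+1}\rra\rmH^d(Y,\calG(m))
\]
is almost surjective. As $\calK$ has quasi-coherent cohomology, $\rmH^d(U_i,\calO^+/p^N)$ is the colimit of the groups $\rmH^d(Y,\calG(m))$ along $x_i$. So it is almost generated over $\calO_C[x_0/x_i,\ldots,x_d/x_i]$ by the elements $s/x_i^{d+1}$ with $s\in\rmH^d(Y,\calG(d+1))$. It is also almost finitely generated over this ring. We can therefore choose $s_1,\ldots,s_r$ whose span contains $p^{1/2}\rmH^d(U_i,\calO^+/p^N)$ for every $i$.

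\emph{Step 2.} Let $\fU$ be an affine open contained in a chart $\fU_i$, and trivialize $A$ on it by $x_i$. Let $\tau(\fU)$ be the image of $\rmH^d(U,\widehat\calO^+)$ in $\omega_Y(U)$. By (b) and (d), it is bounded and spans $\omega_Y(U)$. By (b), the injection
\[
\rmH^d(U,\widehat\calO^+)/p^N\rra\rmH^d(U,\calO^+/p^N)
\]
is almost surjective. Replace each $s_j$ by $p^{1/2}s_j$. Then the $s_j$ define elements of $\tau(\fU)/p^N\tau(\fU)$, compatibly with restriction. Their $\calO(\fU)$-span contains the image of $p\tau(\fU)$. When $\fU=\fU_i$, so does their span over $\calO_C[x_0/x_i,\ldots,x_d/x_i]$.

Let $\Lambda'\subset\tau(\fU)$ be the $\calO(\fU)$-span of arbitrary lifts of the $s_j$, and put $\Lambda(\fU)=\Lambda'+p^N\tau(\fU)$. This does not depend on the lifts, and
\begin{equation}\label{sandwich}
p\tau(\fU)\subset\Lambda(\fU)\subset\tau(\fU).
\end{equation}
In particular $p^N\tau(\fU)\subset p^{N-1}\Lambda(\fU)$, so $\Lambda(\fU)=\Lambda'+p^m\Lambda(\fU)$ for all $m$. Thus $\Lambda'[1/p]$ is a dense submodule of $\omega_Y(U)$, hence all of it. As $\Lambda(\fU)$ is bounded, $p^m\Lambda(\fU)\subset\Lambda'$ for large $m$. So $\Lambda(\fU)=\Lambda'$.

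The modules $\Lambda(\fU)$ therefore form a lattice $\Lambda_\pi$, and the $s_j$ give sections as in (i). Finally $\tau(\fU)$ does not depend on $\pi$ and is compatible with automorphisms. So (ii) follows from \eqref{sandwich}.
\end{proof}

\section{Horizontal sections and generic lines}\label{sec line}

In this section we restrict a crystal $\calF$ first to a chart and then to a curve in it. We write $\calF(U)^\nabla$ for the space of horizontal sections over $U$.

\subsection{Removing a hyperplane}

\begin{lemma}\label{hyperplane}
Let $\pi$ be a polarization of $\fY$. For all but finitely many hyperplanes $H\subset\PP^d_k$, the generic fiber $U$ of $\fY\setminus\pi^{-1}H$ satisfies $\calF(U)^\nabla=\calF(Y)^\nabla$.
\end{lemma}

\begin{proof}
Restricting sections of $\calF$ from an open of $\fY$ to a dense open of it is injective, as the Shilov boundary does not change. The generic fiber of a smooth irreducible open is connected, so it carries at most $\rank\calF$ independent horizontal sections. Hence there is a dense open $\fV\subset\fY$ to which every horizontal section defined on a dense open extends.

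We exclude the finitely many $H$ that contain the image of a $(d-1)$-dimensional component of $\fY_k\setminus\fV_k$. A horizontal section $e$ on $U$ is then defined outside a closed subset $B\subset\fY_k$ of dimension at most $d-2$.

Choose a lift $U_i\to\DD^d$. Then $\calF(U_i)$ is a direct summand of a finite free module over $C\langle z_1,\ldots,z_d\rangle$. Choose $h_1,h_2\in\calO_C[z_1,\ldots,z_d]$ with nonzero coprime reductions that vanish on the image of $B$. Every function on $\{|h_1|=1\}\cup\{|h_2|=1\}$ extends to $\DD^d$. So $e$ extends to each $U_i$. By the injectivity above, these extensions are horizontal and glue.
\end{proof}

\subsection{The generic line}

Let $K$ be the completion of $C(a_2,\ldots,a_d)$ for the Gauss norm. The \emph{generic line} is the map
\[
\DD^1_K\rra\DD^d,\qquad t\longmapsto(t,a_2t,\ldots,a_dt).
\]
It sends the Gauss point to the Gauss point.

An element of $K$ killed by all the $\partial/\partial a_j$ lies in $C$. Indeed, the distance from $f\in K$ to $C$ equals $\max_{\mu\neq0}|\partial^\mu f/\mu!|$. For $f\in C(a)\setminus C$ this follows by writing $f=\xi_0+\xi_1f_1$, where $\xi_i\in C$ and $f_1$ has norm $1$ and non-constant reduction. The general case follows by continuity.

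\begin{lemma}\label{line}
Let $U$ be a smooth affinoid of pure dimension $d$ with a crystal $\calF$. Let $U\to\DD^d$ be finite, and \'etale over the origin. Let $\Gamma_U$ be the normalization of the pullback of $U$ to the generic line. Then
\[
\calF(U)^\nabla\otimes_CK\simeq\calF(\Gamma_U)^\nabla.
\]
\end{lemma}

\begin{proof}
Put $S=C\langle z_1,\ldots,z_d\rangle$, and let $\Delta\in S$ generate the discriminant of $U\to\DD^d$. Then $\Delta(0)\neq0$. The $S$-module $M=\calF(U)$ is a direct summand of some $S^r$, and $M[1/\Delta]$ has an integrable connection. Let $V\subset M\otimes_SC[[z]]$ be the space of formal horizontal sections. Viewed in $C[[z]]^r$, its elements satisfy equations $\partial e/\partial z_j=B_je$ for fixed matrices $B_j$ over $S[1/\Delta]$.

Restriction to the line, $e\mapsto e(t,at)$, identifies $V\otimes_CK$ with the formal horizontal sections at $t=0$. Let $S'=K\langle t\rangle[1/\Delta(t,at)]\subset K[[t]]$, and put
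\[
V'=\{e\in V\otimes_CK:\ e(t,at)\in (S')^r\}.
\]
We have inclusions $\calF(U)^\nabla\otimes_C K\subset\calF(\Gamma_U)^\nabla\subset V'$.

Let $D_j=1\otimes\partial/\partial a_j$ act on $V\otimes_CK$. The ring $S'$ is stable under $\partial/\partial a_j$, and
\[
(D_je)(t,at)=\frac{\partial}{\partial a_j}\bigl(e(t,at)\bigr)-t\,B_j(t,at)\,e(t,at).
\]
So $V'$ is stable under all the $D_j$. The entries of its reduced echelon basis are then killed by the $\partial/\partial a_j$. Hence $V'$ is spanned by $V'\cap V$.

Let $e\in V'\cap V$, and choose $m$ with $(\Delta^me)(t,at)\in K\langle t\rangle^r$. The Gauss norm of the homogeneous part of degree $j$ of $\Delta^me$ equals the norm of the coefficient of $t^j$ in its restriction to the line. So $\Delta^me\in S^r$, and $e\in M[1/\Delta]$. Finally $e$ has no poles on $U$, since a pole of order $i>0$ along a divisor would give $\nabla e$ a pole of order $i+1$. Thus $e\in\calF(U)^\nabla$.
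\end{proof}

\section{A Harnack inequality for Galois covers}\label{sec harnack}

From now on $X$ and $\fX$ are as in Theorem \ref{main2}, and $\calW$ is a line bundle on $\fX$ extending $\omega_X$. For a Galois cover $Y\to X$, let $\fY$ be the normalization of $\fX$ in $Y$. We also write $\calW$ for its pullback to $\fY$, which is a lattice in $\omega_Y$.

For a lattice $\Lambda$ on $\fY$ and a generic point $y$ of $\fY_k$, define $\lambda_\Lambda(y)$ by $\Lambda_y=p^{\lambda_\Lambda(y)}\calW_y$. For the lattices of Theorem \ref{lattice}, these numbers reflect the wild ramification of $Y\to X$ and need not be bounded. In this section we bound their differences.

\subsection{The inequality}

\begin{proposition}\label{harnack}
There is an integer $b\geq 0$, depending only on $\fX$ and $\calW$, with the following property. For every Galois cover $Y\to X$, every lattice $\Lambda=\Lambda_\pi$ on $\fY$ as in Theorem \ref{lattice}, and all generic points $y,y'$ of $\fY_k$,
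\[
|\lambda_\Lambda(y)-\lambda_\Lambda(y')|\leq b.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: choices on $X$.} Fix a polarization $\pi_0=(x_0:\cdots:x_d)$ of $\fX$ of precision $2$. After a linear change of coordinates, the generic points of the divisor $\{x_0=0\}$ are smooth points of $\fX_k$. By Lemma \ref{hyperplane} we may also assume that the generic fiber $U$ of the chart $\fU=\{x_0\neq0\}$ is connected. Fix a lift $U\to\DD^d$. After a translation it is \'etale over the origin.

The curve $\Gamma_U$ is connected by Lemma \ref{line}, and it has $K$-points over $t=0$. So its base change $\Gamma'$ to a completed algebraic closure of $K$ is a smooth connected affinoid curve. The Shilov boundary of $\Gamma'$ is the fiber over the Gauss point, and it maps onto the Shilov boundary of $U$. The latter is the set of generic points of $\fX_k$.

Fix a skeleton $\Sigma$ of $\Gamma'$ that contains the Shilov boundary. It is a finite connected metric graph. Fix also $w\in\calW^{-1}(\fU)$ that generates $\calW^{-1}$ at all generic points.

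\emph{Step 2: a function on $U$.} By Theorem \ref{lattice}.(ii), it suffices to treat the lattice $\Lambda$ attached to the pullback of $\pi_0$ to $\fY$. Write $\lambda=\lambda_\Lambda$, and let $G$ be the Galois group. By Theorem \ref{lattice}.(i), there is a global section $s$ of $(\Lambda/p\Lambda)\otimes\pi_0^*\calO(d+1)$ that generates it at all generic points. Lift $s/x_0^{d+1}$ to a section $s_0$ of $\Lambda$ over the preimage of $\fU$, and put
\[
F=\Nm_{Y/X}(s_0w)\in\calO(U).
\]
If $y$ lies over the generic point $x$ of $\fX_k$, then $v_x(F)=\sum_{\gamma\in G}\lambda(\gamma y)$. By Theorem \ref{lattice}.(ii) we have $|\lambda(\gamma y)-\lambda(y)|\leq1$. Thus
\begin{equation}\label{average}
\bigl|v_x(F)-|G|\lambda(y)\bigr|\leq|G|.
\end{equation}

\emph{Step 3: poles at infinity.} Let $\zeta$ be a generic point of $\{x_0=0\}$, and let $x$ be the generic point of the component of $\fX_k$ through it. Choose an affine neighborhood $\fU'$ of $\zeta$ with irreducible special fiber, on which $x_1\neq0$ and $\calW^{-1}$ has a generator $w'$. These choices do not involve $Y$.

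Lift $s/x_1^{d+1}$ to a section $s_1$ of $\Lambda$ over the preimage of $\fU'$, and put $F'=\Nm_{Y/X}(s_1w')$. At the points above $x$, the generators $s_0$ and $(x_1/x_0)^{d+1}s_1$ of $\Lambda$ agree modulo $p\Lambda$. Scale $F$ and $F'$ by the same constant so that they have valuation $0$ at $x$. Their reductions then satisfy
\[
\overline F=\overline{F'}\cdot h^{|G|},\qquad h=\overline{(x_1/x_0)^{d+1}w/w'}\in k(x)^\times.
\]
The function $\overline{F'}$ is regular at $\zeta$, because $x$ is the only Shilov point of the generic fiber of $\fU'$. The function $h$ does not depend on $Y$.

At a Shilov point of $\Gamma'$, each point of the residue curve above $t=\infty$ is centered at some such $\zeta$, since the $a_j$ are generic. So the sum of the pole orders of $\overline F$ at all these points is at most $c'|G|$, with $c'$ independent of $Y$.

\emph{Step 4: slopes.} Consider the piecewise linear function $\varphi=-v(F)$ on $\Sigma$. By the slope formula \cite[Theorem 5.15]{BPR13}, its slope in the direction of a point $P$ of a residue curve is $-\operatorname{ord}_P\overline F$. These numbers add up to zero on each complete residue curve. The slopes into the open discs of $\Gamma'\setminus\Sigma$ are nonpositive, as $F$ is holomorphic.

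So the sum of the outgoing slopes along $\Sigma$ is nonnegative away from the Shilov boundary. By Step 3, the negative values of this sum add up to at least $-c'|G|$. Summing over a superlevel set of $\varphi$ shows that every slope of $\varphi$ on $\Sigma$ has absolute value at most $c'|G|$. Hence
\[
|v_x(F)-v_{x'}(F)|\leq c'|G|\cdot\operatorname{length}(\Sigma)
\]
for all generic points $x,x'$ of $\fX_k$. Dividing by $|G|$ and using \eqref{average} finishes the proof.
\end{proof}

\section{The Lefschetz curve}\label{sec curve}

In this section we prove the main theorems. We put $\kappa=d(b+1)$, with $b$ as in Proposition \ref{harnack}.

\subsection{A polarization with bounded Jacobian}

Let $\sigma_0,\ldots,\sigma_d$ be sections of a line bundle on $\fY_N$, and let $y$ be a generic point. Choose a trivialization and \'etale coordinates at $y$, and put
\[
J_y(\sigma)=\det(\sigma_i,\partial_1\sigma_i,\ldots,\partial_d\sigma_i)_{0\leq i\leq d}\in\calO_{\fY_N,y}.
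\]
Up to a unit, this is independent of the choices and invariant under $\mathrm{GL}_{d+1}(\calO_C)$. If $\sigma_0$ is a generator at $y$, it is the Jacobian of the functions $\sigma_i/\sigma_0$, up to a unit.

\begin{proposition}\label{jacobian}
For every $N>\kappa$ there is a line bundle $L$ on $\fX_N$ with the following property. For every Galois cover $Y\to X$, the model $\fY$ has a polarization $\sigma$ of precision $N$ such that $\sigma^*\calO(1)$ is the pullback of $L$, and
\[
v_y(J_y(\sigma))\leq\kappa\qquad\text{for all generic points $y$ of $\fY_k$}.
\]
\end{proposition}

\begin{proof}
Choose a polarization $(x_0:\cdots:x_d)$ of $\fX$ of precision $N+1$, with line bundle $A$, such that $B=\calW\otimes A^{\otimes(d+1)}$ is generated by global sections $\beta_1,\ldots,\beta_m$. Put $L=B\otimes A$.

Apply Theorem \ref{lattice} to the pullback of this polarization to $\fY$. We get a lattice $\Lambda$ and sections $s_1,\ldots,s_r$. Scale them by a constant so that $\min_y\lambda_\Lambda(y)=0$. As $\fY$ is normal, we then have $\Lambda\subset\calW$. So the $s_j$ define sections of $B$ on $\fY_N$. By Proposition \ref{harnack}, their $\calO_{\PP^d}$-span contains $p^{b+1}B_y$ at every generic point $y$.

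Let $V$ be the finite set of sections $x_i\beta_l$ and $x_0s_j$ of $L$ on $\fY_N$. It generates $L$. Fix $y$, and choose $\beta=\beta_l$ that generates $B$ at $y$. For every $f\in\calO_{\fY_N,y}$ we can write
\[
p^{b+1}f=\sum_j r_j\cdot s_j/\beta,
\]
where the $r_j$ lie in the local ring of $\PP^d_{\calO_C/p^N}$ at its generic point. Differentiating, we see that the differentials of the functions $x_i/x_0$ and $s_j/\beta$ span a submodule containing $p^{b+1}\Omega^1_{\fY_N,y}$. So some $d$ of these functions have a Jacobian of valuation at most $\kappa$. They are quotients of elements of $V$ by $x_0\beta\in V$.

Now take $\sigma_0,\ldots,\sigma_d$ to be $\calO_C$-linear combinations of $V$. Then $J_y(\sigma)$ is a polynomial in their coefficients, and one coefficient of this polynomial has valuation at most $\kappa$. So $v_y(J_y(\sigma))\leq\kappa$ when the reductions of the coefficients are general. There are finitely many $y$, and general $\sigma_0,\ldots,\sigma_d$ have no common zero. As $L$ is ample, they define a polarization.
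\end{proof}

\subsection{Gluing the curve}

Fix $n\geq0$ and an integer $N>\max(2\kappa,n+\kappa)$. Let $L$ be as in Proposition \ref{jacobian}. Neither $N$ nor $L$ depends on $Y$. Let $Y$ and $\calS$ be as in Theorem \ref{main2}.(i), and let $\sigma$ be the polarization of $\fY$ given by the proposition.

\begin{construction}\label{glue}
After a linear change of coordinates, the hyperplane $\{\sigma_0=0\}$ satisfies Lemma \ref{hyperplane} for all $\calF\in\calS$. Choose a lift $g_0$ on the chart $\fU_0$. After a translation, $g_0:U_0\to\DD^d$ is \'etale over the origin. Then choose a lift $g_1$ on the chart $\fU_1$.

\emph{Step 1: comparing the lifts.} Let $\fV$ be a nonempty affine open of the formal projective space, contained in the first two charts. Let $\fV'\subset\fY$ be its preimage. Write $z_1,\ldots,z_d$ for the coordinates of the zeroth chart, and put $u=g_0^*z$ and $u'=g_1^*z$ on $\fV'$. Then $u\equiv u'$ modulo $p^N$.

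Shrinking $\fV$, we may assume that each connected component $\Spf R$ of $\fV'$ has the following properties:
\begin{itemize}
\item it is smooth with \'etale coordinates $t_1,\ldots,t_d$;
\item all $\calF\in\calS$ are free on its generic fiber;
\item $\det(\partial u/\partial t)$ is a unit times a constant of valuation at most $\kappa$.
\end{itemize}
Write $\theta(u)=u+(\partial u/\partial t)T+P(T)$, where $P$ has coefficients in $R$ and order at least $2$. Since $N>2\kappa$, the map
\[
\delta\longmapsto(\partial u/\partial t)^{-1}\bigl(u'-u-P(\delta)\bigr)
\]
is a contraction of $p^{N-\kappa}R^d$. Let $\delta$ be its fixed point. The endomorphism $f\mapsto\theta(f)(\delta)$ of $R$ is the identity modulo $p$, so it is an automorphism. It sends $u$ to $u'$. We obtain an automorphism $\alpha$ of $\fV'$ with
\[
g_0\circ\alpha=g_1.
\]

\emph{Step 2: comparing the crystals.} The norm of $R[1/p]$ is the norm at its generic point, and $N-\kappa>n$. So for $\calF\in\calS$ the Taylor series of a basis converges on the product of the generic fiber of $\Spf R$ with the polydisc $|T|\leq|p|^{N-\kappa}$. It defines a horizontal map between the pullbacks of $\calF$ along $\theta$ and along the projection. This map is the identity at $T=0$, so it is an isomorphism. Setting $T=\delta$ gives horizontal isomorphisms
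\[
\epsilon_\calF:\alpha^*\calF\simeq\calF,
\]
compatible with morphisms and tensor products.

\emph{Step 3: gluing.} Extend the generic line to the map of formal schemes
\[
\iota:\PP^1_{\calO_K}\rra\PP^d_{\calO_C},\qquad(t_0:t_1)\longmapsto(t_0:t_1:a_2t_1:\cdots:a_dt_1).
\]
Cover $\PP^1_{\calO_K}$ by the opens $\{t_0\neq0\}$ and $\iota^{-1}\fV\cup\{\infty\}$. They map to the zeroth and the first chart respectively, and they meet in $\iota^{-1}\fV$. Pull back $g_0$ to the generic fiber of the former, and $g_1$ to the generic fiber of the latter. We get two finite flat covers, which $\alpha$ identifies over the overlap. They glue to a finite flat, generically \'etale cover of $\PP^1_K$.

Let $\Gamma$ be its normalization. By GAGA it is a smooth projective curve. Each of its two pieces maps to $Y$. For $\calF\in\calS$, we define $\Phi\calF$ by gluing the two pullbacks of $\calF$ along $\epsilon_\calF$.
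\end{construction}

\begin{lemma}\label{H0}
For $\calF\in\calS$ we have $\calF(Y)^\nabla\otimes_CK\simeq\Phi\calF(\Gamma)^\nabla$. In particular, $\Gamma$ is geometrically connected.
\end{lemma}

\begin{proof}
The piece $\Gamma_{U_0}$ meets every component of $\Gamma$, so the second map in
\[
\calF(Y)^\nabla\otimes_CK\rra\Phi\calF(\Gamma)^\nabla\rra\calF(\Gamma_{U_0})^\nabla
\]
is injective. The composite is an isomorphism by Lemmas \ref{hyperplane} and \ref{line}. The last assertion is the case $\calF=\calO_Y$.
\end{proof}

\begin{lemma}\label{genus}
With intersection numbers computed on $\fX_k$, we have
\[
2g(\Gamma)-2\leq|G|\cdot\bigl(\calW+(d-1)L\bigr)\cdot L^{d-1}.
\]
\end{lemma}

\begin{proof}
For $i=0,1$, let $\eta_i\in\omega_Y(U_i)$ be the pullback under $g_i$ of the standard volume form of the $i$-th chart. On $\fV'$ we have
\[
\eta_0=du_1\wedge\cdots\wedge du_d,\qquad\eta_1=\pm(u_1')^{-d-1}\,du'_1\wedge\cdots\wedge du'_d.
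\]
Since $N>\kappa$, the ratio of the two wedge products reduces to $1$ at every generic point $y$. Scale $\eta_0$ and $\eta_1$ by the same constant so that they generate $\calW_y$. Up to sign, their reductions then define a single nonzero rational section $\overline\eta_y$ of $\calW\otimes L^{\otimes(d+1)}$ on the component of $y$. Put
\[
D=\sum_y\sigma_*\operatorname{div}(\overline\eta_y).
\]
This is a divisor on $\PP^d_k$. The map $\fY_k\to\fX_k$ has degree $|G|$ over each generic point, so
\[
\deg D=|G|\cdot(\calW+(d+1)L)\cdot L^{d-1}.
\]

Locally on the formal projective space, $\calW$ has a generator $w$ on the preimage in $\fY$. There the discriminant of $U_i\to\DD^d$ is generated by $\Nm(\eta_i/w)$. Norms commute with reduction at the generic point. So the discriminant, scaled to Gauss norm $1$, reduces to an equation of $D$ on the $i$-th chart.

The reduction of the generic line is not contained in $D$. By Weierstrass preparation, the discriminant of the glued cover of $\PP^1_K$ therefore has exactly $\deg D$ zeros, counted with multiplicity. Normalizing does not increase this number. The cover has degree $|G|\cdot L^d$, and the Riemann--Hurwitz formula gives the claim.
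\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{main2}]
Put $c(n)=2+|(\calW+(d-1)L)\cdot L^{d-1}|$. Part (i) is Construction \ref{glue} together with Lemmas \ref{H0} and \ref{genus}.

For (ii), take $h$ linearly independent classes in $\rmH^1_{\inf}(Y,\calF)$. They define an extension of crystals
\[
0\rra\calF\rra\calE\rra\calO_Y^h\rra0
\]
with $\calE(Y)^\nabla=\calF(Y)^\nabla$. By Lemma \ref{depth lem}.(i), $\calE$ has depth at most $n$. Apply (i) to a category containing these crystals. Then $\Phi\calE$ and $\Phi\calF$ have the same horizontal sections. So the connecting map $K^h\to\rmH^1_{\mathrm{dR}}(\Gamma,\Phi\calF)$ is injective.

Let $r=\rank\calF$. The de Rham Euler characteristic of $\Phi\calF$ is $(2-2g(\Gamma))r$, and its $\rmH^0$ and $\rmH^2$ have dimension at most $r$. Hence $h\leq2g(\Gamma)r\leq c(n)|G|r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
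A profinite group is generated by $m$ elements if all its finite quotients are. So for (i) it suffices to bound the number of generators of the group $Q$ of a Galois cover $f:Z\to Y$, where $Q$ embeds in a finite product of groups of order not divisible by $p^{s+1}$. This condition passes to subgroups of $Q$.

\emph{Smooth case.} Assume that $X$ is smooth of positive dimension with projective reduction. The cover $Z$ is a component of a fiber product of Galois covers of $Y$ of degree not divisible by $p^{s+1}$. By Lemma \ref{depth lem}, the crystal $f_*\calO_Z$ and its tensor square have depth at most $2s$. Apply Theorem \ref{main2}.(i) to them and $\calO_Y$.

By construction, $\Phi(f_*\calO_Z)$ is the algebra of functions of a $Q$-torsor over $\Gamma$. Its space of horizontal sections is $K$, so the torsor is geometrically connected. Hence $Q$ is a quotient of the geometric fundamental group of $\Gamma$. That group is generated by $2g(\Gamma)\leq c(2s)|G|$ elements \cite[X.2.6]{SGA1}.

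\emph{General case.} By resolution of singularities \cite{Tem12}, there is a surjection $X'\to X$ with $X'$ smooth and proper. We may take $X'$ with projective reduction, since blowups of coherent ideals extend to projective morphisms of models. Let $X'_1,\ldots,X'_m$ be its connected components. Let $e$ be the number of connected components of $X''=X'\times_XX'$.

Consider the graph with vertices $\pi_0(Z\times_XX')$ and edges $\pi_0(Z\times_XX'')$. It is connected, because $Z$ is connected and $X'\to X$ is proper and surjective. The group $Q$ acts on it. So $Q$ is generated by one vertex stabilizer for each orbit of vertices, together with one element for each orbit of edges.

The orbits of edges are the components of $Y\times_XX''$, and there are at most $e|G|$ of them. The orbits of vertices are the components $Y'$ of the spaces $Y\times_XX'_i$. Each such $Y'$ is a Galois cover of $X'_i$, and the corresponding stabilizer is the image of $\pi_1(Y')$ in $Q$. By the smooth case, it is generated by $c_s(X'_i)\deg(Y'/X_i')$ elements; it is trivial if $X'_i$ is a point. For fixed $i$ these degrees add up to $|G|$. This proves (i) with
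\[
c_s=e+\sum_ic_s(X'_i).
\]

For (ii), note that $\pi_1(Y)^{\mathrm{ab}}/\ell$ is a quotient of $\pi_1(Y)^{(1)}$ for every prime $\ell$. It is dual to $\rmH^1_\et(Y,\FF_\ell)$.

For (iii), both numbers equal $\dim\rmH^1_\et(Y,\QQ_p)$, by \cite[Theorem 1.2.7]{Guo21} and the primitive comparison theorem \cite[Theorem 3.17]{Sch13b}. This dimension is at most $\dim\rmH^1_\et(Y,\FF_p)$.
\end{proof}

\begin{thebibliography}{AHLS26}

\bibitem[AHLS26]{AHLS26} P.~Achinger; K.~H\"ubner; M.~Lara; J.~Stix. Tame fundamental groups of rigid spaces. Preprint, arXiv: 2608.12601.

\bibitem[BPR13]{BPR13} M.~Baker; S.~Payne; J.~Rabinoff. On the structure of non-Archimedean analytic curves. Contemp. Math. 605 (2013), 93--121.

\bibitem[Bha20]{Bha20} B.~Bhatt. Cohen--Macaulayness of absolute integral closures. Preprint, arXiv: 2008.08070.

\bibitem[BMP+23]{BMP23} B.~Bhatt; L.~Ma; Z.~Patakfalvi; K.~Schwede; K.~Tucker; J.~Waldron; J.~Witaszek. Globally $+$-regular varieties and the minimal model program for threefolds in mixed characteristic. Publ. Math. Inst. Hautes \'Etudes Sci. 138 (2023), 69--227.

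\bibitem[BGR84]{BGR84} S.~Bosch; U.~G\"untzer; R.~Remmert. Non-Archimedean analysis. Grundlehren Math. Wiss. 261, Springer, 1984.

\bibitem[BFJ16]{BFJ16} S.~Boucksom; C.~Favre; M.~Jonsson. Singular semipositive metrics in non-Archimedean geometry. J. Algebraic Geom. 25 (2016), 77--139.

\bibitem[DR79]{DR79} B.~Dwork; P.~Robba. On natural radii of $p$-adic convergence. Trans. Amer. Math. Soc. 256 (1979), 199--213.

\bibitem[SGA1]{SGA1} A.~Grothendieck. Rev\^etements \'etales et groupe fondamental. Lecture Notes in Math. 224, Springer, 1971.

\bibitem[Guo21]{Guo21} H.~Guo. Crystalline cohomology of rigid analytic spaces. Preprint, arXiv, December 2021.

\bibitem[Kee08]{Kee08} D.~Keeler. Fujita's conjecture and Frobenius amplitude. Amer. J. Math. 130 (2008), 1327--1336.

\bibitem[Li20]{Li20} S.~Li. On rigid varieties with projective reduction. J. Algebraic Geom. 29 (2020), 669--690. arXiv: 1704.03109.

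\bibitem[Pet21]{Pet21} A.~Petrov. Rigid-analytic varieties with projective reduction violating Hodge symmetry. Compos. Math. 157 (2021), 625--640. arXiv: 2005.02226.

\bibitem[Sch13]{Sch13} P.~Scholze. $p$-adic Hodge theory for rigid-analytic varieties. Forum Math. Pi 1 (2013), e1.

\bibitem[Sch13b]{Sch13b} P.~Scholze. Perfectoid spaces: a survey. Current developments in mathematics 2012, 193--227, Int. Press, 2013.

\bibitem[Schw14]{Schw14} K.~Schwede. A canonical linear system associated to adjoint divisors in characteristic $p>0$. J. Reine Angew. Math. 696 (2014), 69--87.

\bibitem[Tem12]{Tem12} M.~Temkin. Functorial desingularization of quasi-excellent schemes in characteristic zero: the nonembedded case. Duke Math. J. 161 (2012), 2207--2254.

\bibitem[Zav21]{Zav21} B.~Zavyalov. Almost coherent modules and almost coherent sheaves. arXiv: 2110.10773.

\end{thebibliography}
\end{document}
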